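# A short proof of the limit theorems for U-statistics of the branching Ornstein–Uhlenbeck process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adamczak and Miłoś proved a law of large numbers and three central limit theorems for U-statistics of the supercritical branching Ornstein–Uhlenbeck process. Their main work is a uniform bound for general kernels, obtained by expanding moments over labelled genealogical trees. We obtain a sufficient bound, for all orders and all three regimes at once, from the second moment of a linear statistic. The method is to condition on the population one time unit earlier. We also prove the linear limit theorems that we need, so the argument uses only textbook facts.

## 1. Introduction

### The model

Start with one particle at $x_0\in\mathbb R^d$. Particles move independently with generator $\frac12\sigma^2\Delta-\mu x\cdot\nabla$, where $\sigma,\mu>0$. Let $P_s$ be the semigroup of this motion. Let $\varphi$ denote both its invariant law $\mathcal N(0,\frac{\sigma^2}{2\mu}\mathrm{Id})$ and the density of that law. Each particle branches at rate $\lambda>0$, leaving two children with probability $p>1/2$ and none otherwise.

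Let $X_t=\sum_v\delta_{x_v}$ be the population at time $t$, and let $(\mathcal F_t)$ be the filtration of the system. We write $\nu(g)=\int g\,d\nu$ and set
$$\alpha=(2p-1)\lambda,\qquad N_t=X_t(1),\qquad W_t=e^{-\alpha t}N_t,\qquad W=\lim_{t\to\infty}W_t .$$
Let $\mathcal S$ be the survival event and $\mathbb P^*=\mathbb P(\,\cdot\mid\mathcal S)$.

A *kernel* is a continuous function $f:(\mathbb R^d)^n\to\mathbb R$ of at most polynomial growth. It is *canonical* if integrating any one variable against $\varphi$ gives zero. For $n=1$ we also say *centred*. The U-statistic of $f$ is
$$U_t(f)=\sum_{v_1,\dots,v_n\ \text{distinct}}f(x_{v_1},\dots,x_{v_n}),$$
where the sum is over particles alive at time $t$.

### The limits

There are three regimes. The theorem uses the normalization $A_t$, and the proof also uses its deterministic counterpart $a_t$.

| Regime | $A_t$ | $a_t$ | Limit $L(f)$ |
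|---|---|---|---|
| slow, $\alpha<2\mu$ | $N_t^{1/2}$ | $e^{\alpha t/2}$ | $\sum_\gamma I_{k(\gamma)}(\hat f_\gamma)$ |
| critical, $\alpha=2\mu$ | $(tN_t)^{1/2}$ | $t^{1/2}e^{\alpha t/2}$ | $D_f(\xi)$ |
| fast, $\alpha>2\mu$ | $e^{(\alpha-\mu)t}$ | $e^{(\alpha-\mu)t}$ | $D_f(H)$ |

*Slow regime.* On $[0,\infty)\times\mathbb R^d$ consider the measures
$$m_2(ds\,dx)=2p\lambda e^{\alpha s}\,ds\,\varphi(dx),\qquad m_1=\delta_0\otimes\varphi+m_2 .$$
Let $I_k$ be the $k$-fold Wiener–Itô integral for a Gaussian random measure with intensity $m_1$, independent of the particle system. For $z_i=(s_i,x_i)$ put
$$\hat f(z_1,\dots,z_n)=(P_{s_1}\otimes\dots\otimes P_{s_n})f(x_1,\dots,x_n).$$
The sum defining $L(f)$ runs over partial matchings $\gamma$ of $\{1,\dots,n\}$, and $k(\gamma)$ is the number of unmatched indices. To obtain $\hat f_\gamma$ from $\hat f$, set $z_i=z_j$ for each pair $\{i,j\}\in\gamma$ and integrate this common variable against $m_2$.

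*Critical and fast regimes.* For $z\in\mathbb R^d$ put
$$D_f(z)=\Big(\frac{2\mu}{\sigma^2}\Big)^n\int f(x_1,\dots,x_n)\prod_{i=1}^n(x_i\cdot z)\,\varphi(dx_i)
=\sum_{j_1,\dots,j_n=1}^d\Big\langle\frac{\partial^nf}{\partial x_{1,j_1}\cdots\partial x_{n,j_n}},\varphi^{\otimes n}\Big\rangle z_{j_1}\cdots z_{j_n},$$
with derivatives in the sense of distributions. Note that $D_{f_1\otimes\dots\otimes f_n}=\prod_iD_{f_i}$. The vector $\xi\sim\mathcal N(0,\frac{p\lambda\sigma^2}{\mu}\mathrm{Id})$ is independent of the system. The vector $H$ is the limit of the martingale $H_t=e^{(\mu-\alpha)t}\sum_vx_v$.

We show below that these limits are well defined for canonical $f$.

**Theorem.** *Let $f$ be a kernel, and let $t\to\infty$.*

**(a)** *$N_t^{-n}U_t(f)\to\varphi^{\otimes n}(f)$ almost surely on $\mathcal S$.*

**(b)** *If $f$ is canonical, then under $\mathbb P^*$*
$$\Big(W_t,\ \frac{N_t-e^{\alpha t}W}{\sqrt{N_t}},\ \frac{U_t(f)}{A_t^n}\Big)\ \Longrightarrow\ (W,\,G,\,L(f)),$$
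*where $G\sim\mathcal N(0,\frac1{2p-1})$ is independent of $(W,L(f))$. If $\alpha\le2\mu$, all three limits are independent. If $\alpha>2\mu$, then also $A_t^{-n}U_t(f)\to D_f(H)$ in $\mathbb P$-probability.*

### Previous work

The theorem is due to Adamczak and Miłoś [1, Theorems 3.1, 3.3, 3.5 and 3.8]. In the critical case they describe $L$ as the bounded linear extension of $f_1\otimes\dots\otimes f_n\mapsto\prod_iD_{f_i}(\xi)$, which is the operator above. For unbounded kernels they state (a) only in probability. Their earlier preprint [3] treats the slow regime for $2n$ times differentiable kernels.

The case $n=1$ was proved in [2]. It has been extended to general branching Markov processes by Ren, Song and Zhang [12], Cloez and Zalduendo [7], and Dean and Horton [8]. For general $n$, I know of no proof of the full theorem other than that of [1].

That proof has two substantial parts. One is the linear theorem of [2], which uses Laplace transforms, fourth moments and couplings. The other is the passage from product kernels to general kernels, which takes sixteen auxiliary statements [1, §5.2]. These develop a tree expansion of moments, Gaussian walks on trees, mixed-derivative estimates, and a count of vertex types in each regime.

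### What is new

The contribution of this paper is the proof.

1. Proposition 2 replaces the tree analysis by one conditioning. The conditional mean of the fluctuation measure is small in weighted total variation, and such a bound passes to tensor powers automatically. What remains is a sum of independent centred terms. The argument does not distinguish the regimes or differentiate the kernel. It uses moments above the second only over a time interval of length one.
2. Linear limit theorems are then needed only for polynomials, and Section 4 proves them directly. No result of [1, 2, 3] is assumed.

The other ideas are classical. Approximation by product kernels comes from the theory for independent samples [9, 13] and is also the scheme of [1]. Splitting a branching system into a conditional mean and independent centred terms is familiar from strong laws [4]. Hermite martingales appear in [2, 12], and a martingale approach to linear fluctuations appears in [11].

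### Textbook facts used

The martingale $W_t$ converges almost surely and in $L^2$. We have $\mathbb EW=1$, $\operatorname{Var}W=1/(2p-1)$ and $\{W>0\}=\mathcal S$ almost surely. All moments of $N_1$ are finite. See [5, Chapter III].

The first two moments of a linear statistic are $\mathbb EX_t(g)=e^{\alpha t}P_tg(x_0)$ and
$$\mathbb EX_t(g)^2=e^{\alpha t}\Big(P_t(g^2)(x_0)+2p\lambda\int_0^te^{\alpha s}P_{t-s}\big[(P_sg)^2\big](x_0)\,ds\Big).\tag{1}$$
The integral counts ordered pairs of distinct particles whose lines split at time $t-s$.

For Wiener–Itô integrals [10, Chapters 3 and 7],
$$\mathbb EI_k(F)^2\le k!\,m_1^{\otimes k}(F^2),\qquad e^{I_1(h)-m_1(h^2)/2}=\sum_{k\ge0}\frac{I_k(h^{\otimes k})}{k!}.\tag{2}$$

Every polynomial $q$ on $\mathbb R^d$ has a finite Hermite expansion $q=\sum_kq^{(k)}$, where
$$P_sq^{(k)}=e^{-k\mu s}q^{(k)},\qquad q^{(0)}=\varphi(q),\qquad q^{(1)}=D_q.\tag{3}$$

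Finally, we use inclusion–exclusion over the partitions $\pi$ of $\{1,\dots,n\}$:
$$\mathbf 1\{v_1,\dots,v_n\text{ distinct}\}=\sum_\pi c_\pi\mathbf 1\{i\mapsto v_i\text{ is constant on each block of }\pi\},\tag{4}$$
where $c_\pi=\prod_{B\in\pi}(-1)^{\#B-1}(\#B-1)!$. Indeed, both sides equal $\det(\mathbf 1\{v_i=v_j\})_{i,j}$.

## 2. A second-moment bound

In any dimension, let $|x|$ be the $\ell^1$ norm and let $w(x)=e^{|x|}$. For functions $g$ and signed measures $\nu$ put
$$\|g\|=\sup|g|/w,\qquad\|\nu\|=\int w\,d|\nu| .$$
Then $|\nu(g)|\le\|\nu\|\,\|g\|$, and both norms are multiplicative under tensor products. Constants $C$ may depend on the model, on $x_0$, on $n$, and on any fixed exponent or polynomial under discussion.

For $s>0$, the density of $P_s(x,\cdot)$ is $p_s(x,y)=K(e^{-\mu s})$, where
$$K(\rho)=(1-\rho^2)^{-d/2}\,\varphi\Big(\frac{y-\rho x}{\sqrt{1-\rho^2}}\Big).$$
In particular, for each $j\ge1$ we have $P_s(w^j)\le Cw^j$ uniformly in $s\ge0$.

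**Lemma 1.** *Let $\beta=e^{\mu/2}>1$. Then*
$$|p_s(x,y)-\varphi(y)|\le Ce^{-\mu s}w(x)e^{-\beta|y|}\qquad(s\ge1),\tag{5}$$
$$\|P_s(x,\cdot)-\varphi\|\le Ce^{-\mu s}w(x)\qquad(s\ge0),\tag{6}$$
$$\mathbb EX_t(g)^2\le Ca_t^2\|g\|^2\qquad(t\ge1,\ \varphi(g)=0).\tag{7}$$

*Proof.* For $0\le\rho\le e^{-\mu}$, differentiation and Gaussian decay give
$$|K'(\rho)|\le C(1+|x|)e^{-\beta|y-\rho x|}\le C(1+|x|)e^{\beta\rho|x|}e^{-\beta|y|}\le Cw(x)e^{-\beta|y|},$$
because $\beta\rho\le e^{-\mu/2}<1$. Since $K(0)=\varphi(y)$, this proves (5).

Integrating (5) against $w(y)\,dy$ gives (6) for $s\ge1$. For $s<1$, use $P_sw\le Cw$.

If $\varphi(g)=0$, then (6) gives $|P_sg|\le C\|g\|e^{-\mu s}w$. Hence, by (1),
$$\mathbb EX_t(g)^2\le C\|g\|^2e^{\alpha t}\Big(1+\int_0^te^{(\alpha-2\mu)s}\,ds\Big)\le Ca_t^2\|g\|^2.\qquad\blacksquare$$

## 3. The key estimate

**Proposition 2.** *For every canonical kernel $f$ and every $t\ge2$,*
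$$\mathbb E|U_t(f)|^{1/n}\le Ca_t\|f\|^{1/n}.$$

*Proof.* Since $f$ is canonical, $f(x_1,\dots,x_n)=\big(\bigotimes_i(\delta_{x_i}-\varphi)\big)(f)$. So (4) gives
$$U_t(f)=\sum_\pi c_\pi\Big(\bigotimes_{B\in\pi}Y_{\#B}\Big)(f),\qquad Y_m=\sum_v(\delta_{x_v}-\varphi)^{\otimes m},\tag{8}$$
where the factor indexed by $B$ acts on the variables in $B$. Write $\mathbb E'=\mathbb E[\,\cdot\mid\mathcal F_{t-1}]$ and put
$$\bar Y=\mathbb E'Y_1,\qquad R=1+\|\bar Y\|+X_{t-1}(w^{2n})^{1/2}.$$

*Step 1: $\mathbb ER\le Ca_t$.* The measure $\bar Y$ has density $y\mapsto e^\alpha X_{t-1}(k_y)$, where $k_y(x)=p_1(x,y)-\varphi(y)$. Invariance gives $\varphi(k_y)=0$, and (5) gives $\|k_y\|\le Ce^{-\beta|y|}$. By (7),
$$\mathbb E\|\bar Y\|=e^\alpha\int\mathbb E|X_{t-1}(k_y)|\,w(y)\,dy\le Ca_t\int e^{(1-\beta)|y|}\,dy\le Ca_t .$$
Also $\mathbb EX_{t-1}(w^{2n})\le Ce^{\alpha t}\le Ca_t^2$, which completes the step.

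*Step 2: $\mathbb E'U_t(f)^2\le C\|f\|^2R^{2n}$.* Let $u$ be a particle alive at time $t-1$, at position $x_u$. Let $\eta_{u,m}$ be the contribution of its descendants to $Y_m$, with its conditional mean subtracted when $m=1$. Thus
$$Y_1=\bar Y+\sum_u\eta_{u,1},\qquad Y_m=\sum_u\eta_{u,m}\quad(m\ge2).\tag{9}$$
Given $\mathcal F_{t-1}$, the families $(\eta_{u,m})_{m\ge1}$ are independent for different $u$.

Let $\zeta_u$ be the sum of $w(x_v)$ over the descendants of $u$ at time $t$. Their contribution to $Y_m$ has norm at most $C\zeta_u^m$. Given the genealogy, each descendant has law $P_1(x_u,\cdot)$. Therefore $\mathbb E'\zeta_u^j\le\mathbb E[N_1^j]\,P_1(w^j)(x_u)\le Cw(x_u)^j$, and so
$$\big(\mathbb E'\|\eta_{u,m}\|^j\big)^{1/j}\le Cw(x_u)^m\qquad\text{for all fixed }j,m\ge1.\tag{10}$$

Square (8) and substitute (9). Each resulting term is a tensor product of factors $\bar Y$ and $\eta_{u,m}$, acting on the $2n$ variables of $f\otimes f$. Group together the $\eta$-factors that have the same $u$. The number of possible patterns of factors and groups depends only on $n$.

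Fix a pattern. Different groups are conditionally independent, so $\mathbb E'$ of the tensor product is the tensor product of the conditional means. There are three kinds of pieces.

* A factor $\bar Y$ acts on one variable and has norm at most $R$.
* A group acting on one variable is a single $\eta_{u,1}$. Its conditional mean is zero.
* A group acting on $j\ge2$ variables has a conditional mean of norm at most $Cw(x_u)^j$, by (10) and Hölder's inequality. The sum of these norms over $u$ is at most $CX_{t-1}(w^{2n})\le CR^2\le CR^j$.

Thus each of the $2n$ variables costs at most a factor $CR$. This proves Step 2.

By conditional Jensen, $\mathbb E'|U_t(f)|^{1/n}\le(\mathbb E'U_t(f)^2)^{1/(2n)}\le C\|f\|^{1/n}R$. Take expectations and use Step 1. $\blacksquare$

## 4. Linear statistics of polynomials

**Lemma 3.** *For every polynomial $q$, $e^{-\alpha t}X_t(q)\to W\varphi(q)$ almost surely. If $\alpha>2\mu$, then $H_t$ converges almost surely and in $L^2$, and $X_t(q)/a_t\to D_q(H)$ in $L^2$ for every centred polynomial $q$.*

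*Proof.* Let $h=q^{(k)}$ with $k\ge1$. By (3) and the branching property, $e^{(k\mu-\alpha)t}X_t(h)$ is a martingale. Doob's inequality and (7) give
$$\mathbb E\sup_{j\le t\le j+1}\big(e^{-\alpha t}X_t(h)\big)^2\le Ce^{-2\alpha j}a_{j+1}^2 .$$
This is summable over $j\in\mathbb N$ in each regime, so $e^{-\alpha t}X_t(h)\to0$ almost surely. The first claim follows.

Let $\alpha>2\mu$. By (7), the martingale $H_t$ is bounded in $L^2$, so it converges. Hence $X_t(q^{(1)})/a_t=D_q(H_t)\to D_q(H)$ in $L^2$. For $k\ge2$, (1) and (3) give
$$\mathbb EX_t(h)^2\le Ce^{\alpha t}\Big(1+\int_0^te^{(\alpha-4\mu)s}\,ds\Big)=o(a_t^2).\qquad\blacksquare$$

**Proof of Theorem (a).** By Lemma 3, almost surely on $\mathcal S$, all moments of the probability measure $(X_t/N_t)^{\otimes n}$ converge to those of the Gaussian law $\varphi^{\otimes n}$. The method of moments gives weak convergence. Boundedness of all moments then gives $(X_t/N_t)^{\otimes n}(f)\to\varphi^{\otimes n}(f)$.

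Choose a polynomial $q\ge1$ with $|f|\le q^{\otimes n}$. Tuples with a repeated particle contribute at most $\binom n2X_t(q^2)X_t(q)^{n-2}=O(N_t^{n-1})$ to $X_t^{\otimes n}(f)$. This is negligible because $N_t\to\infty$ on $\mathcal S$. $\blacksquare$

When $\alpha\le2\mu$ and $n=1$, the variables $L(q)$ form a centred Gaussian family, linear in $q$.

**Lemma 4.** *Let $\alpha\le2\mu$, let $q$ be a centred polynomial, and let $\Theta$ be $\mathcal F_\infty$-measurable with $|\Theta|\le1$. Then*
$$\mathbb E\big[\Theta e^{iX_t(q)/a_t}\big]\to\mathbb E\big[\Theta e^{-W\Sigma/2}\big],\qquad\text{where }\Sigma=\operatorname{Var}L(q).$$

*Proof.* Fix $r\ge1$ and let $t>r$. For $0\le s\le t$ put
$$g_s=a_t^{-1}e^{\alpha(t-s)}P_{t-s}q,\qquad b_s=a_t^{-1}e^{(\alpha-\mu)(t-s)}.$$
By (3), $g_s$ is a polynomial of bounded degree with coefficients $O(b_s)$. From the definition of $a_t$,
$$\int_0^te^{\alpha s}b_s^2\,ds\le C,\qquad\max_{s\le t}b_s\to0\quad(t\to\infty).\tag{11}$$
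Define
$$\Gamma(g)=\sigma^2\nabla g\cdot\nabla g+\lambda g^2,\qquad\Gamma_s=\Gamma(g_s),\qquad V_s=\int_s^te^{\alpha\tau}\varphi(\Gamma_\tau)\,d\tau .$$

*Step 1: $V_r\to\Sigma$ as $t\to\infty$.* A change of variable gives
$$V_r=a_t^{-2}e^{\alpha t}\int_0^{t-r}e^{\alpha s}\varphi\big(\Gamma(P_sq)\big)\,ds .$$
Note that $\lambda+\alpha=2p\lambda$.

If $\alpha<2\mu$, put $y(s)=\varphi((P_sq)^2)=O(e^{-2\mu s})$. Gaussian integration by parts gives $y'(s)=-\sigma^2\varphi(\nabla P_sq\cdot\nabla P_sq)$. Hence
$$V_r\to\int_0^\infty e^{\alpha s}(\lambda y-y')\,ds=y(0)+2p\lambda\int_0^\infty e^{\alpha s}y\,ds=m_1(\hat q^2)=\Sigma .$$

If $\alpha=2\mu$, write $D_q(x)=c\cdot x$. By (3), $e^{\alpha s/2}P_sq\to D_q$ coefficientwise as $s\to\infty$. Taking the Cesàro limit,
$$V_r\to\varphi(\Gamma(D_q))=\sigma^2\Big(1+\frac\lambda{2\mu}\Big)c\cdot c=\frac{p\lambda\sigma^2}\mu\,c\cdot c=\Sigma .$$

*Step 2: Itô's formula.* For $r\le s\le t$ set
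$$\Phi_s=\exp\big(iX_s(g_s)-\tfrac12W_rV_s\big).$$
Then $|\Phi_s|\le1$ and $\Phi_t=e^{iX_t(q)/a_t}$.

Along a particle's path, $g_s(x_v)$ has drift $-\alpha g_s(x_v)$ and quadratic variation rate $\sigma^2\nabla g_s\cdot\nabla g_s(x_v)$. The particle also makes $X_s(g_s)$ jump by $g_s(x_v)$ at rate $p\lambda$, and by $-g_s(x_v)$ at rate $(1-p)\lambda$. By Itô's formula, $\Phi_s-\int_r^s\Phi_\tau J_\tau\,d\tau$ is a local martingale, where
$$J_s=X_s(\psi_s)+\tfrac12W_re^{\alpha s}\varphi(\Gamma_s),$$
$$\psi_s=-i\alpha g_s-\tfrac12\sigma^2\nabla g_s\cdot\nabla g_s+\lambda\big(pe^{ig_s}+(1-p)e^{-ig_s}-1\big).$$
Taylor's formula gives $|\psi_s+\frac12\Gamma_s|\le\lambda|g_s|^3/6$. Write
$$J_s=X_s\big(\psi_s+\tfrac12\Gamma_s\big)-\tfrac12X_s\big(\Gamma_s-\varphi(\Gamma_s)\big)+\tfrac12e^{\alpha s}(W_r-W_s)\varphi(\Gamma_s).$$
We have $\|g_s^3\|\le Cb_s^3$ and $\|\Gamma_s\|\le Cb_s^2$. Apply the first-moment formula to the first term and (7) to the second. This gives
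$$\mathbb E|J_s|\le Ce^{\alpha s}b_s^2\,(b_s+\varepsilon_r),\qquad\varepsilon_r=\sup_{s\ge r}\big(a_se^{-\alpha s}+\mathbb E|W_s-W_r|\big),$$
with $C$ independent of $r,s,t$. In particular the local martingale has an integrable supremum, so it is a martingale. By (11),
$$\mathbb E\big|\mathbb E[\Phi_t\mid\mathcal F_r]-\Phi_r\big|\le C\big(\max_{s\le t}b_s+\varepsilon_r\big).$$

*Step 3: conclusion.* As $t\to\infty$, we have $X_r(g_r)\to0$ almost surely, so $\Phi_r\to e^{-W_r\Sigma/2}$ by Step 1. With $\Theta_r=\mathbb E[\Theta\mid\mathcal F_r]$, it follows that
$$\limsup_{t\to\infty}\big|\mathbb E[\Theta\Phi_t]-\mathbb E[\Theta_re^{-W_r\Sigma/2}]\big|\le\mathbb E|\Theta-\Theta_r|+C\varepsilon_r .$$
Now let $r\to\infty$. Then $\Theta_r\to\Theta$ and $W_r\to W$ in $L^1$, and $\varepsilon_r\to0$. $\blacksquare$

Apply Lemma 4 with $\Theta=\mathbf 1_{\mathcal S}e^{i\theta W}$ and with $q$ any linear combination of centred polynomials $q_1,\dots,q_l$. Since $A_t/a_t\to\sqrt W>0$ on $\mathcal S$, Lévy's continuity theorem and Slutsky's lemma give
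$$\Big(W_t,\frac{X_t(q_1)}{A_t},\dots,\frac{X_t(q_l)}{A_t}\Big)\Longrightarrow\big(W,L(q_1),\dots,L(q_l)\big)\quad\text{under }\mathbb P^*,\tag{12}$$
with $(L(q_j))_j$ independent of $W$. In the fast regime, Lemma 3 gives the convergence (12) in probability, under both $\mathbb P$ and $\mathbb P^*$.

## 5. Proof of Theorem (b)

Steps 1–3 prove that
$$\big(W_t,\,A_t^{-n}U_t(f)\big)\Longrightarrow(W,L(f))\quad\text{under }\mathbb P^*,\tag{13}$$
with convergence in $\mathbb P$-probability in the fast regime. Step 4 adds the middle coordinate.

**Step 1: $L$ is well defined and continuous.** In the critical and fast regimes, the coefficients of the polynomial $D_f$ are linear in $f$ and bounded by $C\|f\|$.

In the slow regime, put $h(s,x)=e^{-\mu s}w(x)$. Then $m_2(h^2)\le m_1(h^2)<\infty$. For canonical $f$, (6) gives
$$|\hat f(z_1,\dots,z_n)|=\Big|\Big(\bigotimes_i\big(P_{s_i}(x_i,\cdot)-\varphi\big)\Big)(f)\Big|\le C\|f\|\prod_ih(z_i).$$
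Hence $|\hat f_\gamma|\le C\|f\|\,h^{\otimes k(\gamma)}$, and (2) gives $\mathbb EL(f)^2\le C\|f\|^2$.

In every regime, therefore, $L(f_k)\to L(f)$ in probability whenever $f_k$ and $f$ are canonical and $\|f_k-f\|\to0$.

**Step 2: products of polynomials.** Let $f=q_1\otimes\dots\otimes q_n$, where the $q_i$ are centred polynomials. By (4),
$$A_t^{-n}U_t(f)=\sum_\pi c_\pi\prod_{B\in\pi}A_t^{-\#B}X_t\Big(\prod_{i\in B}q_i\Big).$$
The factors with $\#B=1$ converge jointly by (12). By Lemma 3, the factors with $\#B\ge3$ tend to zero. By the same lemma, a factor with $B=\{i,j\}$ tends to $\varphi(q_iq_j)$ in the slow regime and to zero in the other two.

In the critical and fast regimes the limit is thus $\prod_iL(q_i)=L(f)$. In the slow regime it is
$$\sum_\gamma\ \prod_{\{i,j\}\in\gamma}\big(-\varphi(q_iq_j)\big)\prod_{i\text{ unmatched}}I_1(\hat q_i).\tag{14}$$
To identify this, put $q=\sum_i\theta_iq_i$. Since $m_1(\hat q^2)=\varphi(q^2)+m_2(\hat q^2)$, (2) gives
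$$e^{-\varphi(q^2)/2}\,e^{I_1(\hat q)}=e^{m_2(\hat q^2)/2}\sum_{k\ge0}\frac{I_k(\hat q^{\otimes k})}{k!}.$$
The coefficient of $\theta_1\cdots\theta_n$ is (14) on the left and $L(f)$ on the right.

Because (12) is a joint limit, the same argument proves (13) for every finite linear combination of such products.

**Step 3: approximation.** Every kernel is a $\|\cdot\|$-limit of polynomials. We recall the standard proof. Suppose that a finite signed measure $\nu$ on $\mathbb R^{nd}$ annihilates $q/w$ for every polynomial $q$. The Fourier transform of $w^{-1}\nu$ is analytic on $\{\max_j|\operatorname{Im}z_j|<1\}$, and all its derivatives vanish at $0$. Hence $\nu=0$. By the Hahn–Banach theorem, the functions $q/w$ are dense in $C_0(\mathbb R^{nd})$, and this space contains $f/w$.

Consider the operator
$$\Pi g(x_1,\dots,x_n)=\Big(\bigotimes_i(\delta_{x_i}-\varphi)\Big)(g).$$
It is bounded for $\|\cdot\|$, fixes canonical kernels, and sends each monomial to a product of centred polynomials. So for canonical $f$ there are kernels $f_k$ covered by Step 2 with $\|f_k-f\|\to0$. By Proposition 2,
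$$\sup_{t\ge2}\mathbb E\big|a_t^{-n}U_t(f-f_k)\big|^{1/n}\le C\|f-f_k\|^{1/n}\to0 .$$
Now $\mathbb P^*\le\mathbb P/\mathbb P(\mathcal S)$, and $a_t/A_t$ has a finite limit $\mathbb P^*$-almost surely. Hence, for each $\varepsilon>0$,
$$\lim_{k\to\infty}\limsup_{t\to\infty}\mathbb P^*\big(A_t^{-n}|U_t(f)-U_t(f_k)|>\varepsilon\big)=0 .$$
Together with Steps 1 and 2, this proves (13), by the usual approximation theorem for weak convergence [6, Theorem 3.2]. In the fast regime $A_t=a_t$, and the limits in Steps 1 and 2 hold in $\mathbb P$-probability. The triangle inequality then gives (13) in $\mathbb P$-probability.

**Step 4: the middle coordinate.** Put $G_t=(N_t-e^{\alpha t}W)/\sqrt{N_t}$, and interpret ratios as $0$ when $N_t=0$. Given $\mathcal F_t$, the variable $e^{\alpha t}W$ is a sum of $N_t$ independent copies of $W$. Since $N_t\to\infty$ on $\mathcal S$, the classical central limit theorem gives
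$$\mathbb E[e^{i\theta G_t}\mid\mathcal F_t]\to\mathbb Ee^{i\theta G}\quad\text{almost surely on }\mathcal S.$$
The indicator $\mathbf 1\{N_t>0\}$ is $\mathcal F_t$-measurable and tends to $\mathbf 1_{\mathcal S}$ in $L^1$. So for any $\mathcal F_t$-measurable variables $Z_t$ with $|Z_t|\le1$,
$$\mathbb E[\mathbf 1_{\mathcal S}Z_te^{i\theta G_t}]-\mathbb E[\mathbf 1_{\mathcal S}Z_t]\,\mathbb Ee^{i\theta G}\to0 .$$
Take $Z_t=\exp\big(i\theta_1W_t+i\theta_2A_t^{-n}U_t(f)\big)$ and use (13). The joint characteristic function under $\mathbb P^*$ converges to that of $(W,G,L(f))$, with $G$ independent of $(W,L(f))$. This proves the theorem. $\blacksquare$
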